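# $p$-air production cross-section from $pp$ and $p$O scattering, for any number of diffractive channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $p$-air production cross-section in the Glauber-Gribov formalism, with a finite-range $pp$ interaction and an arbitrary set of diffractive eigenstates. For Gaussian nuclei of mass number $A$ and radius $R$, we prove that $(\sigma^{pA}-\sigma^{pp}_{inel})/(A-1)$ cannot increase when $A$ and $R^2$ are scaled up together. This turns the zero-range formula of mini-jet analyses into a lower bound, and gives a closed-form bound from $pp$ elastic data alone. For nitrogen and oxygen we obtain the optimal inequality $\sigma^{p\rm N}\ge(13\,\sigma^{p\rm O}+2\,\sigma^{pp}_{inel})/15$, and an upper bound controlled by the elastic slope. At $\sqrt s=9.62$ TeV they fix the conversion from oxygen to air within $\pm1.3\%$, with no model for diffraction, parton densities or the $pp$ profile.

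## 1 Introduction

This paper asks how much of the $p$-air production cross-section is fixed by accelerator measurements. The two are linked by the multiple scattering theory of Glauber [1] and Gribov [2]. The weak point of the link is diffraction. Inelastic intermediate states screen the nucleus by an amount which depends on a poorly known distribution of eigenstates [3,4].

Fagundes et al. [5] proposed to bypass this difficulty. They inserted the inelastic cross-section of a single-channel mini-jet eikonal, interpreted as non-diffractive, in the zero-range Glauber formula, and found agreement with the Auger measurement [6]. That procedure does not control the effects of the interaction range [7] or of the eigenstate fluctuations [8,9]. More elaborate calculations [10,11] make a specific choice for the eigenstates and their profiles.

The most direct accelerator input is now the ATLAS measurement of proton-oxygen collisions [12]. It too is converted to air through models: the nitrogen-to-oxygen ratio is taken from five event generators, whose values range from 0.888 to 0.921.

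Here we derive inequalities which hold for all such choices of eigenstates and profiles at once. Our purpose is twofold: to establish what the formula of [5] implies for the true cross-section, and to replace the comparison of generators by a proven interval. The hypotheses are:

(i) the diffractive eigenstates are frozen during the collision, and their scattering is purely absorptive;

(ii) the nucleons are independently distributed, and protons and neutrons scatter alike;

(iii) the nuclear density is Gaussian, as in [5]. This is relaxed in part in Sect. 3.2.

The transverse distribution of a nucleon is then
$$t_\tau(\mathbf r)=\frac{e^{-r^2/\tau}}{\pi\tau},\qquad \tau=R^2, \tag{1}$$
and the zero-range formula of [5], for an input $pp$ cross-section $\sigma$, is
$$\sigma_0(\sigma)=\int d^2\mathbf b\,\big[1-e^{-\sigma A t_\tau(\mathbf b)}\big]. \tag{2}$$
With finite range and many channels, it is replaced by
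$$\sigma(A,\tau)=\Big\langle\int d^2\mathbf b\;\Phi_A(f)\Big\rangle,\qquad \Phi_A(f)=1-(1-f)^A, \tag{3}$$
$$f(\mathbf b,\tau)=\int d^2\mathbf x\;t_\tau(\mathbf b-\mathbf x)\,g(\mathbf x). \tag{4}$$
The brackets denote an average over integrable $pp$ profiles with $0\le g\le1$, specified in Sect. 2. We write $\sigma_g=\int d^2\mathbf x\,g$, so that $\sigma_1=\langle\sigma_g\rangle$ is the $pp$ cross-section. For real $A>1$ we define the excess per additional nucleon,
$$D(A,\tau)=\frac{\sigma(A,\tau)-\sigma_1}{A-1}. \tag{5}$$

Our main result is that *the inequality $D(A_1,\tau_1)\ge D(A_2,\tau_2)$ holds for every ensemble of profiles if and only if*
$$A_1\le A_2\qquad\text{and}\qquad \frac{A_1}{\tau_1}\le\frac{A_2}{\tau_2}. \tag{6}$$

We first discuss the $pp$ profiles and prove an inequality for their nuclear average. We then derive the main result and apply it to air. All numbers quoted as our results are evaluations of closed formulas, and no fit or simulation is involved.

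## 2 Proton-proton profiles and their nuclear average

In the Good-Walker picture [3], the projectile and a target nucleon are in eigenstates $\alpha$ and $\beta$, with probabilities $p_\alpha$ and $p'_\beta$. They scatter with $S$-matrix $S_{\alpha\beta}(\mathbf x)\in[0,1]$. The number of states and the dependence on $\mathbf x$ are arbitrary.

Let $S_\alpha=\sum_\beta p'_\beta S_{\alpha\beta}$. For nucleons at positions $\mathbf r_j$, the amplitude for no hadron to be excited is
$$\mathcal S=\sum_\alpha p_\alpha\prod_{j=1}^A S_\alpha(\mathbf b-\mathbf r_j).$$
By closure over the nuclear final states, removing elastic scattering and nuclear break-up without particle production leaves the probability $1-\mathcal S^2$. Averaging over independent positions gives Eq. (3), with
$$g_{\alpha\alpha'}=1-S_\alpha S_{\alpha'},\qquad\text{weight } p_\alpha p_{\alpha'}. \tag{7}$$
The mean profile is the inelastic overlap function
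$$G(\mathbf x)=\langle g\rangle=1-[1-\Gamma(\mathbf x)]^2,$$
where $\Gamma$ is the elastic $pp$ profile. Hence $\sigma_1=\sigma^{pp}_{inel}$, diffraction included.

If all diffraction is excluded, as proposed in [5], Eq. (3) holds with $g_\alpha=1-\sum_\beta p'_\beta S_{\alpha\beta}^2$ and weight $p_\alpha$. Then $\sigma_1$ is the non-diffractive $pp$ cross-section. Our inequalities apply to either definition. For a single channel both reduce to $g=1-e^{-2\chi_I}$.

Since $\Phi_A$ is concave, replacing $g$ by its mean can only raise Eq. (3). This is the familiar sign of inelastic screening [2,9]. Bounds in the other direction need a further tool.

For one non-zero profile we have $0<f<1$, and we introduce the opacity
$$\ell(\mathbf b,\tau)=-\ln[1-f(\mathbf b,\tau)].$$
We shall prove that *along every straight line $\mathbf b=\mathbf c+\tau\mathbf u$,*
$$\tau\,e^{\tau u^2}\,\ell(\mathbf c+\tau\mathbf u,\tau)\quad\text{is non-decreasing in }\tau. \tag{8}$$
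Differentiating, and choosing $\mathbf u=-\nabla\ell/2\ell$ at the point considered, gives
$$\ell+\tau\,\partial_\tau\ell\;\ge\;\frac{\tau\,|\nabla\ell|^2}{4\ell}. \tag{9}$$

The function $f$ obeys the heat equation $\partial_\tau f=\nabla^2f/4$. With $f$ in place of $\ell$, Eq. (9) is the Li-Yau inequality [13], which uses only $g\ge0$. The statement for $\ell$ is stronger and also uses the unitarity limit $g\le1$. We have not found it in the literature.

The first step of the proof is the Neyman-Pearson argument [14]. Put the origin at $\mathbf c$. Along the line, $f=\int d^2\mathbf x\,q_\tau g$, with
$$q_\tau(\mathbf x)=\frac{1}{\pi\tau}\exp\Big(-\frac{x^2}{\tau}+2\,\mathbf u\cdot\mathbf x-\tau u^2\Big).$$
For $\tau_1<\tau_2$, the ratio $q_{\tau_2}/q_{\tau_1}$ is an increasing function of $x^2$ alone. Let $g_*$ be the black disc $x^2<\rho$, with $\rho$ chosen so that $\int q_{\tau_1}g_*=\int q_{\tau_1}g$. If $k$ is the value of the ratio at the edge of the disc, then
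$$(g-g_*)(q_{\tau_2}-k\,q_{\tau_1})\ge0$$
everywhere. Integration gives $\int q_{\tau_2}g\ge\int q_{\tau_2}g_*$. Replacing $g$ by $g_*$ thus leaves $\ell$ unchanged at $\tau_1$ and does not raise it at $\tau_2$. It is enough to prove (8) for the disc.

For the disc, angular integration gives
$$1-f=\frac{e^{-\tau u^2}}{\tau}\int_\rho^\infty dy\;e^{-y/\tau}I(y),\qquad I(y)=I_0(2|\mathbf u|\sqrt y),$$
and $\rho=0$ shows that $\int_0^\infty e^{-y/\tau}I(y)\,dy=\tau e^{\tau u^2}$. Differentiating $\ell$ with respect to $\rho$ and integrating back, we find
$$\tau e^{\tau u^2}\ell=\int_0^\rho\frac{dy}{[\,r_y\,]_\tau},\qquad r_y(z)=\frac{I(y+z)}{I(y)\,I(z)}. \tag{10}$$
Here $[\,\cdot\,]_\tau$ is the average over $z>0$ with normalized weight proportional to $e^{-z/\tau}I(z)$.

In terms of the positive zeros $j_n$ of $J_0$, the Bessel function has the product representation $I(y)=\prod_n(1+4u^2y/j_n^2)$. Therefore $\ln I$ is concave and $r_y(z)$ is non-increasing in $z$. It follows that
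$$\partial_\tau[\,r_y\,]_\tau=\tau^{-2}\,\mathrm{Cov}_\tau\big(r_y(z),z\big)\le0 .$$
The right-hand side of Eq. (10) is then non-decreasing in $\tau$, which proves (8).

### 2.1 A comment on the input parameters

Besides $\sigma_1$, our upper bound needs the mean square range $v=\sigma_1^{-1}\int d^2\mathbf x\,x^2G$. This is controlled by forward elastic data. With $B$ the forward slope, $2\int x^2\Gamma=2B\sigma_{tot}$. Since $\Gamma^2\le1$ and $\int\Gamma^2=\sigma_{el}$, the integral $\int x^2\Gamma^2$ is at least its black-disc value $\sigma_{el}^2/2\pi$. Hence
$$v\le\frac{2B\sigma_{tot}-\sigma_{el}^2/2\pi}{\sigma^{pp}_{inel}}. \tag{11}$$
At 9.62 TeV we take $\sigma_{tot}=102$ mb, $\sigma_{el}=27$ mb and $B=20.5\ {\rm GeV}^{-2}$, representative of the measurements at 8 and 13 TeV [15]. Then $\sigma_1=75$ mb and $v\le2.02\ {\rm fm}^2$. We shall use $v=2.1\ {\rm fm}^2$.

The charge radii of $^{14}$N and $^{16}$O are $2.5582(70)$ fm and $2.6991(52)$ fm [16]. Subtracting $0.624\ {\rm fm}^2$ from their squares, for the nucleon charge radii and the Darwin-Foldy term, gives the point-nucleon values $r_A^2$.

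For Gaussian nuclei the centre of mass separates, and the integral over $\mathbf b$ is unchanged by a common shift of all nucleons. The centre-of-mass constraint is therefore included exactly by setting $\tau=\frac23r_A^2A/(A-1)$. This gives
$$\tau_{14}=4.25\ {\rm fm}^2,\qquad\tau_{16}=4.74\ {\rm fm}^2,\qquad\Lambda\equiv\frac{\tau_{16}}{\tau_{14}}=1.114\pm0.008. \tag{12}$$
Since $\Lambda<16/14=1.143$, nitrogen and oxygen satisfy the conditions (6).

## 3 The production cross-section for $p$-air

We can now prove the main result. As $D$ is linear in the ensemble, it suffices to treat one profile. We may take it of compact support, because a change $\delta g$ alters $\sigma(A,\tau)$ by at most $A\int|\delta g|$. Then $f$ stays away from 1 and falls off like a Gaussian, so that integrations by parts have no boundary terms.

Put $n=A-1$ and $P(\ell)=1-(1+n\ell)e^{-n\ell}\ge0$. From Eqs. (3) and (5),
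$$D=\frac1n\int d^2\mathbf b\;e^{-\ell}\big(1-e^{-n\ell}\big).$$
Direct differentiation in $A$, and the heat equation for the derivative in $\tau$, give
$$\partial_AD=-\frac1{n^2}\int d^2\mathbf b\;e^{-\ell}P\le0,\qquad\partial_\tau D=\frac A4\int d^2\mathbf b\;e^{-A\ell}|\nabla\ell|^2\ge0. \tag{13}$$

Since $e^{-\ell}\partial_\tau\ell=\nabla^2f/4$, Eq. (9) can be written as
$$\frac\tau4\Big[\frac{e^{-\ell}|\nabla\ell|^2}{\ell}-\nabla^2f\Big]\le\ell\,e^{-\ell}.$$
We multiply by $\xi(\ell)=P(\ell)/\ell$ and integrate by parts, using $\nabla f=e^{-\ell}\nabla\ell$. Because $\xi'+\xi/\ell=P'/\ell=n^2e^{-n\ell}$, the result is
$$\frac{\tau n^2}{4}\int d^2\mathbf b\;e^{-A\ell}|\nabla\ell|^2\le\int d^2\mathbf b\;e^{-\ell}P .$$
By Eq. (13) this is precisely
$$(A\,\partial_A+\tau\,\partial_\tau)\,D\le0. \tag{14}$$

Under the conditions (6) we have $\tau_1\ge\tau_2A_1/A_2$. Equations (13) and (14) then give
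$$D(A_1,\tau_1)\ge D(A_1,\tau_2A_1/A_2)\ge D(A_2,\tau_2),$$
as claimed.

Both conditions are necessary, already for a single channel. For a grey disc with $g=\varphi\in(0,1)$ and area $a\to\infty$,
$$\frac Da\to(1-\varphi)\,\frac{1-(1-\varphi)^{A-1}}{A-1},$$
which is independent of $\tau$ and strictly decreasing in $A$. This requires $A_1\le A_2$. For a black disc with $a\to0$,
$$D=a-\frac{A\,a^2}{4\pi\tau}+O(a^3), \tag{15}$$
which requires $A_1/\tau_1\le A_2/\tau_2$. This completes the proof.

### 3.1 From $pp$ to air

The zero-range formula appears when the scaling in Eq. (14) is followed to infinity. For one profile and $\lambda>1$, the substitution $\mathbf b=\sqrt\lambda\,\mathbf y$ gives
$$\sigma(\lambda A,\lambda\tau)=\lambda\int d^2\mathbf y\,\big[1-(1-h/\lambda)^{\lambda A}\big]\ge\lambda\int d^2\mathbf y\,\big(1-e^{-Ah}\big),$$
where $h(\mathbf y)=\int d^2\mathbf x\;t_\tau(\mathbf y-\mathbf x/\sqrt\lambda)\,g(\mathbf x)$.

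The function $h$ is an average of translates of $\sigma_g t_\tau$. By concavity, the last integral is at least $\sigma_0(\sigma_g)$. Hence
$$D(A,\tau)\ge D(\lambda A,\lambda\tau)\ge\frac{\lambda\,\sigma_0(\sigma_g)-\sigma_g}{\lambda A-1}.$$
Letting $\lambda\to\infty$ and averaging, we obtain
$$\sigma(A,\tau)\ge\sigma_1+\Big(1-\frac1A\Big)\big\langle\sigma_0(\sigma_g)\big\rangle. \tag{16}$$
By Eq. (15), the two sides agree through second order for a small disc. The bound is exact at $A=1$. Unlike Eq. (2), it never falls below the $pp$ cross-section, however large that becomes.

For a single channel the average is absent, and Eq. (16) applies directly to the results of [5], as shown in Table 1.

**Table 1.** Input $pp$ cross-section and $p$-air result of [5], with the lower bound (16) for the same eikonal and the same nucleus ($A=14.5$, $R=2.68$ fm). Cross-sections are in mb.

| PDF set | $\sqrt s$ (TeV) | $\sigma_1$ | Zero range [5] | Finite range, at least |
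|---|---|---|---|---|
| GRV | 14 | 62.8 | 445.9 | 477 |
| MRST72 | 14 | 65.7 | 456.2 | 490 |
| MSTW | 14 | 66.1 | 457.7 | 492 |
| GRV | 60 | 74.6 | 484.3 | 525 |
| MRST72 | 60 | 83.3 | 509.1 | 557 |
| MSTW | 60 | 85.1 | 514.3 | 563 |

At 60 TeV the finite range adds at least 41 to 49 mb, more than the 30 mb spread between the PDF sets. The radius used in [5] is, however, larger than those of Eq. (12). It is best read as an effective parameter which absorbs part of this effect.

With many channels, the unknown average in Eq. (16) can be eliminated. The derivative of $\sigma_0$, evaluated at the area $\pi x^2$, is
$$\sigma_0'(\pi x^2)=\frac{\tau}{x^2}\big(1-e^{-Ax^2/\tau}\big),$$
and it decreases with $x^2$. Among profiles $0\le g\le1$ of given $\sigma_g$, the integral $\int g\,\sigma_0'(\pi x^2)$ is therefore largest for the centred black disc, where it equals $\sigma_0(\sigma_g)$. This integral is linear in $g$, so that
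$$\sigma^{pA}_{prod}\ge\int d^2\mathbf x\;G(\mathbf x)\Big[1+\Big(1-\frac1A\Big)\frac{\tau}{x^2}\big(1-e^{-Ax^2/\tau}\big)\Big]. \tag{17}$$
Only the elastic $pp$ amplitude enters, and the bound holds at every energy where the hypotheses apply.

As an illustration take $\Gamma=e^{-x^2/2B}$, for which $\sigma_1=3\pi B$. The right-hand side of Eq. (17) becomes
$$\sigma_1+\Big(1-\frac1A\Big)\pi\tau\,\ln\frac{(1+2c)^2}{1+c},\qquad c=\frac{A\sigma_1}{3\pi\tau}.$$
We use the radii (12) and, as in [12], air made of 78% nitrogen and 22% oxygen. For $\sigma_1=75$ mb the bound on air is 378 mb. For $\sigma_1=92$ mb, typical of the Auger energy, it is 420 mb.

### 3.2 From oxygen to air

Let $\sigma_{14}$ and $\sigma_{16}$ be the nitrogen and oxygen cross-sections at the same energy. The main result gives at once
$$\sigma_{14}\ge\frac{13\,\sigma_{16}+2\,\sigma_1}{15}. \tag{18}$$

This is optimal under our hypotheses for any given $\sigma_1<\sigma_{16}<16\sigma_1$. To see it, take a structureless target and two projectile states. The first, of probability $\delta$, is a black disc of area $\sigma_b/2\delta$. The second is a concentric disc with $1-S^2=\eta$ and area $\sigma_d/\eta$. Letting $\delta\to0$ and then $\eta\to0$ in Eq. (7) gives $\sigma(A,\tau)\to\sigma_b+A\sigma_d$. This saturates Eq. (18), and $\sigma_b,\sigma_d$ can be matched to the given $\sigma_1,\sigma_{16}$.

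For the upper bound we can allow a more general density. Let the nitrogen density be $t=e^{-V}$, centred at the origin, with $V$ convex and of bounded second derivatives. Let the oxygen density be its dilation $t(\mathbf r/\sqrt\Lambda)/\Lambda$. Define
$$\tau=\int r^2t,\qquad j=\frac\tau4\int t\,|\nabla V|^2\ge1,$$
with $j=1$ for a Gaussian.

We compare the two nuclei by continuously contracting the $pp$ profile. Such contractions have been used for entropies in [17]. Here we also need to bound the size of their effect. Put
$$h_\epsilon(\mathbf y)=\int d^2\mathbf x\;t(\mathbf y-\epsilon\mathbf x)\,g(\mathbf x),\qquad K(\epsilon)=\Big\langle\int d^2\mathbf y\;\Phi_{14}(h_\epsilon)\Big\rangle,$$
with $\Phi_{14}(h)=1$ for $h\ge1$. If $f$ is the profile folded with the oxygen density, then
$$K(1)=\sigma_{14},\qquad K(\Lambda^{-1/2})=\frac1\Lambda\Big\langle\int d^2\mathbf b\;\Phi_{14}(\Lambda f)\Big\rangle. \tag{19}$$
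As before we work with compactly supported profiles and remove the cut-off at the end.

Draw $g$ and $\mathbf x$ with joint weight $g(\mathbf x)/\sigma_1$ relative to the ensemble. Draw $\mathbf r$ independently with density $t$, and set $\mathbf y=\mathbf r+\epsilon\mathbf x$. Then $(g,\mathbf y)$ has weight $h_\epsilon/\sigma_1$. If $\bar{\mathbf x}$ is the mean of $\mathbf x$ at given $(g,\mathbf y)$, differentiation gives
$$\partial_\epsilon h_\epsilon=-\nabla\cdot(h_\epsilon\bar{\mathbf x}),\qquad\epsilon\,\nabla\cdot\bar{\mathbf x}=C\equiv\sum_{i=1}^2\mathrm{Cov}\big(r_i,\partial_iV(\mathbf r)\,\big|\,g,\mathbf y\big).$$
Convexity of $V$ implies $C\ge0$. With $\Psi=\Phi_{14}-h\Phi_{14}'\ge0$, two integrations by parts give
$$\epsilon\frac{dK}{d\epsilon}=\Big\langle\int d^2\mathbf y\;\Psi(h_\epsilon)\,C\Big\rangle .$$
Hence
$$0\le\epsilon\frac{dK}{d\epsilon}\le\kappa\,\sigma_1\,\mathrm E[C],\qquad\kappa=\max_h\frac{\Psi(h)}{h}. \tag{20}$$

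A conditional mean has a smaller mean square error than any linear estimate. The Cauchy-Schwarz inequality therefore gives, for any constants $a,a'$,
$$\mathrm E[C]^2\le\mathrm E|\mathbf r-a\mathbf y|^2\;\,\mathrm E|\nabla V-a'\mathbf y|^2 .$$
We have $\mathrm E\,y^2=\tau+\epsilon^2v$, $\mathrm E\,\mathbf r\cdot\mathbf y=\tau$ and $\mathrm E\,\nabla V\cdot\mathbf y=2$. Minimizing over $a$ and $a'$,
$$\mathrm E[C]\le2\sqrt{w(j-1+w)}\le2w+j-1,\qquad w=\frac{\epsilon^2v}{\tau+\epsilon^2v}.$$
Integration of Eq. (20) now yields
$$0\le\sigma_{14}-K(\Lambda^{-1/2})\le\kappa\,\sigma_1\Big[\ln\frac{\tau+v}{\tau+v/\Lambda}+\frac{j-1}{2}\ln\Lambda\Big]. \tag{21}$$

Two elementary estimates remain. The first is $\kappa<4.32$. The derivative $\Psi'=182\,h(1-h)^{12}$ rises up to $h=1/13$ and then falls, so $\Psi/h$ has a single maximum, where it equals $\Psi'$. At $h=0.135$ we have $\Psi'=4.3112>\Psi/h=4.3100$. The maximum lies beyond this point and is below $4.32$.

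The second, for $\Lambda=1.114$ and $0\le f\le1$, is
$$F(f)\equiv0.987\,\Phi_{16}(f)+0.061\,f-\Phi_{14}(\Lambda f)\ge0. \tag{22}$$
For $f<1/\Lambda$, the logarithmic derivative of $(1-\Lambda f)^{12}/(1-f)^{14}$ has the sign of $14-12\Lambda-2\Lambda f$. It follows that $F''$ is positive on a single interval, and $F$ is concave on either side of it.

At $f=0.16$ one finds $F=1.53\times10^{-4}$, $F'=7.8\times10^{-4}$ and $F''=0.79$. The tangent at this point is positive on $[0,1]$, so $F>0$ throughout the convex interval. Since $F(0)=0$ and $F(1)>0$, concavity gives $F\ge0$ on the remainder.

For the Gaussian, with the parameters of Sect. 2.1, the bracket in Eq. (21) equals $0.03443$. Combining Eqs. (18), (19), (21) and (22), we arrive at
$$\tfrac{13}{15}\,\sigma_{16}+\tfrac{2}{15}\,\sigma_1\;\le\;\sigma_{14}\;\le\;0.886\,\sigma_{16}+0.204\,\sigma_1. \tag{23}$$

ATLAS reports $\sigma^{p\rm O}_{inel}=438\pm6\,({\rm exp.})\pm10\,({\rm lumi.})\pm30\,({\rm th.})$ mb [12], which we identify with the production cross-section. At the central value, Eq. (23) gives
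$$0.889\le\frac{\sigma_{14}}{\sigma_{16}}\le0.921,\qquad400\ {\rm mb}\le\sigma^{p-air}_{prod}\le411\ {\rm mb}. \tag{24}$$

The dependence of this interval on the inputs is as follows.

- A shift of 3 mb in $\sigma_1$ moves either limit on the ratio by less than 0.002. A shift of 30 mb in $\sigma_{16}$ moves it by less than 0.003.
- The lower limit does not depend on the radii, provided $\Lambda\le8/7$. The first inequality in Eq. (21) shows that the cross-section grows no faster than $\tau$. The error on $\Lambda$ can thus raise the upper limit by about 0.7% at most.
- For a non-Gaussian shape, Eq. (18) is not proved, but $\sigma_{14}\ge\frac78\sigma_{16}$ still holds when $\Lambda\le8/7$. This follows from Eqs. (19) and (21), since concavity and Bernoulli's inequality give $\Phi_{14}(\Lambda f)/\Lambda\ge\frac78\Phi_{14}(8f/7)\ge\frac78\Phi_{16}(f)$.
- The oscillator shape of $^{16}$O, $t\propto(1+r^2/a^2)e^{-r^2/a^2}$, has convex $V$ and $j=1.053$. Used for both nuclei at the same $\tau$ and $\Lambda$, it raises the upper limit on $\sigma_{14}$ by less than 1 mb.

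The interval (24) is about as wide as the spread of the five generators in [12], and it contains the value 406 mb quoted there. The gain is in its status: it holds for every set of eigenstates and profiles compatible with the inputs and the hypotheses.

## 4 Concluding remarks

We have shown that the Glauber-Gribov cross-sections of Gaussian nuclei obey an exact ordering, which requires no knowledge of diffraction, and we have found the precise conditions under which it holds. The single-channel proposal of [5] is thereby replaced by two inequalities. Equation (16) shows that its formula underestimates its own finite-range version by a calculable minimum amount. Equation (17) bounds the production cross-section from elastic data, for any number of channels. Once the oxygen cross-section is known, Eq. (23) fixes that of air at the same energy to about one percent.

Some questions remain open. Our bounds do not reduce the acceptance uncertainty of the ATLAS measurement, which dominates its error. They do not carry that measurement to the Auger energy, where Eq. (17) lies well below the measured $505\pm22\,^{+28}_{-36}$ mb [6]. Nucleon correlations and a difference in shape between nitrogen and oxygen are not covered. Pomeron interactions [10] are covered only insofar as they can be represented by frozen eigenstates. Finally, the upper limit in Eq. (23) is not claimed to be optimal, and the lower limit makes no use of the slope, so there is room to narrow the interval further.
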